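# The ground state energy of the dilute one-dimensional Bose gas through fifth order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agerskov, Reuvers and Solovej found the first correction to the free Fermi energy for a dilute one-dimensional Bose gas with a general repulsive interaction. They left the second correction as an open problem. Under the same hypotheses we obtain the first five corrections. The second depends only on the scattering length, as conjectured, and the third does not. All five are determined by two-body scattering.

## 1. Introduction

Let $v\ne0$ be an even Borel measure on $\mathbb R$ with values in $[0,\infty]$, such that

$$\int_{y_0}^\infty y^p\,dv(y)<\infty\qquad\text{for some }y_0\text{ and some }p>2. \tag{1.1}$$

Hard cores and point interactions are allowed. As in [1], we consider $N$ bosons in $[0,L]$ with energy

$$\int_{[0,L]^N}\sum_i|\partial_i\Psi|^2+\sum_{i<j}v(x_i-x_j)|\Psi|^2 .$$

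Points near which $v$ has infinite mass act as Dirichlet conditions. Elsewhere $v$ is locally finite, so Fubini's theorem applies. Let $E(N,L)$ be the ground state energy for Neumann or Dirichlet boundary conditions, or for any condition whose energy lies between these two. Put $\rho=N/L$, and let $a$ be the scattering length.

### Previous results

For $p>6$, Agerskov, Reuvers and Solovej [1] proved

$$E(N,L)=N\frac{\pi^2}{3}\rho^2\big(1+2a\rho+o(\rho)+O(N^{-2/3})\big).$$

For compactly supported $v$, the $o(\rho)$ is $O(\rho^{6/5})$. Their sequel [2] treats particles with spin to the same order, with error $O(\rho^{6/5}+N^{-1})$. For spinless fermions and a class of compactly supported potentials, Lauritsen and Seiringer [3] improved the error in the thermodynamic upper bound to $O(\rho^{22/13})$.

To my knowledge, further terms have been established only for exactly solvable models, such as hard rods [5] and the Lieb–Liniger gas [6]. Universality of the next term, $3a^2\rho^2$, was suggested in [4] and is the first open problem in [1].

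### The new result

Lemma 2 defines two further scattering parameters: $b_3$ if $p>4$, and $b_5$ if $p>6$. Otherwise they are set to zero. For compactly supported $v$, the even solution of $-u''+\frac12vu=k^2u$ is, outside the support, a multiple of

$$\sin\big(k|y|-ak-b_3k^3-b_5k^5+O(k^7)\big).$$

**Theorem 1.** *Assume (1.1), let $0<\beta<\min(p-1,6)$, and put $\tilde\rho=\rho/(1-a\rho)$. For all sufficiently small $\rho$ and all $N\geq1$,*

$$E(N,L)=N\frac{\pi^2}{3}\tilde\rho^{\,2}\Big(1+\frac{4\pi^2}{5}b_3\tilde\rho^{\,3}+\frac{3\pi^4}{7}b_5\tilde\rho^{\,5}+O\big(\rho^\beta+N^{-1}\big)\Big).$$

*The constants depend only on $v$ and $\beta$.*

Under the hypothesis $p>6$ of [1] we may take $\beta>5$, which gives

$$\begin{aligned}\frac{3E(N,L)}{\pi^2N\rho^2}={}&1+2a\rho+3a^2\rho^2+\Big(4a^3+\frac{4\pi^2}5b_3\Big)\rho^3+\big(5a^4+4\pi^2ab_3\big)\rho^4\\&+\Big(6a^5+12\pi^2a^2b_3+\frac{3\pi^4}7b_5\Big)\rho^5+O(\rho^\beta+N^{-1}).\end{aligned}$$

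**Remarks.**

1. The first-order term needs only $p>2$, and the conjectured second-order term only $p>3$.
2. The third-order term is not determined by $a$; see (2.5).
3. The theorem also holds for spinless fermions, with the parameters of $v+\infty\delta_0$, and for the anyons of [1]. This follows from the unitary equivalences in [5] and [1].
4. For $v=2c\delta_0$ one has $a=-2/c$, $b_3=-a^3/3$ and $b_5=a^5/5$. The formula then reproduces the strong-coupling series of the Lieb–Liniger model [7]. In general it is the formula suggested by the asymptotic Bethe ansatz [8].
5. A three-body parameter is expected to enter at order $\rho^6$ [9]. We prove nothing about that order.

### Method

We subtract $a$ from every gap between neighbouring particles. We then replace the interaction, one gap at a time, by a Dirichlet condition plus a weak potential that imitates $b_3$ and $b_5$. This is modelled on Lindeberg's replacement method in probability. Each step is a local modification of an exact ground state, so no localization into boxes is needed. What remains is a weak perturbation of free fermions.

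We also use Dyson's way of trading kinetic energy for a soft potential [10], and Agmon's weighted estimates [11]. The expansion (5.7) is a rigorous many-body counterpart of the formal pair expansion in [9].

## 2. The two-body problem

Fix a non-integer $\alpha$ with $\max(1,\beta)<\alpha<\min(p-1,6)$. We take $\alpha>3$ if $p>4$, and $\alpha>5$ if $p>6$.

Let $v_+$ be the restriction of $v$ to $[0,\infty)$, with the mass at $0$ halved, and set

$$\mathfrak h_s(f)=\int_0^s|f'|^2+\frac12\int_{[0,s]}|f|^2dv_+ .$$

Choose $R_0>y_0$, not an atom of $v$, with $v_+([0,R_0])>0$. Then $|f(0)|^2\le C\mathfrak h_{R_0}(f)$. Applying the Cauchy–Schwarz and Hardy inequalities to $f-f(0)$ gives

$$\sup_{0\le y\le s}\frac{|f(y)|^2}{y+R_0}+\int_0^s\frac{|f(y)|^2}{(y+R_0)^2}dy\le C\,\mathfrak h_s(f),\qquad s\ge R_0. \tag{2.1}$$

Write $hf=g$ for the weak equation $-f''+\frac12v_+f=g$ associated with this form. Given $g$ and $f(R_0)$, it has a unique solution: use Lax–Milgram on $[0,R_0]$ and continue by the differential equation. Let $\mathcal Gg$ be the solution with $f(R_0)=0$. Since $\int_{R_0}^\infty y\,dv<\infty$, Gronwall's inequality gives, for $s\ge R_0$,

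$$|(\mathcal Gg)'(s)|\le Cs^{1/2}\|g\|_{L^2(0,s)},\qquad \|\mathcal Gg\|_{L^2(0,s)}\le Cs^2\|g\|_{L^2(0,s)}. \tag{2.2}$$

The solution of $hf=0$ with $f(R_0)=1$ has $f'(R_0)=\mathfrak h_{R_0}(f)>0$. Beyond $R_0$ its derivative is nondecreasing and bounded. Let $u_0$ be the multiple with $u_0'(\infty)=1$, and put $u_n=\mathcal G^nu_0$. Then $hu_n=u_{n-1}$ and $|u_n(y)|\le C_n(1+y)^{2n+1}$.

**Lemma 2.** *There are numbers $a,b_3,b_5$ and a formal power series $\Gamma(\lambda)=1+\cdots$ with the following property. Put $\tau(\lambda)=b_3\lambda+b_5\lambda^2$ and define polynomials $P_n$ by*

$$\sum_{n\ge0}P_n(z)\lambda^n=\Gamma(\lambda)\Big(\frac{\sin kz}{k}-\tau(\lambda)\cos kz\Big),\qquad\lambda=k^2. \tag{2.3}$$

*Then, for $j=0,1$ and $y\ge R_0$,*

$$\big|\partial_y^j\big(u_n(y)-P_n(y-a)\big)\big|\le C_n\,y^{2n+1-j-\alpha}. \tag{2.4}$$

*Here $b_3=0$ if $\alpha<3$, and $b_5=0$ if $\alpha<5$.*

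*Proof.* We have $v([y,2y])\le Cy^{-\alpha-1}$. For $n=0$, integrate $u_0''=\frac12vu_0$ twice from infinity.

For $n\ge1$, the difference $d_n=u_n-P_n(\cdot-a)$ satisfies $d_n''=\frac12vu_n-d_{n-1}$. By induction, this measure has variation $O(y^{2n-\alpha})$ on $[y,2y]$. Since $\alpha$ is not an integer, $d_n$ satisfies (2.4) after subtracting an affine function of $z=y-a$.

The $n$th coefficient of $\Gamma$ changes $P_n$ by a multiple of $z$, and the $n$th coefficient of $\tau$ changes it by a constant. Choose them to remove the affine function. If $2n+1>\alpha$, the constant need not be removed. ∎

Changing $R_0$ multiplies $\sum u_n\lambda^n$ by a scalar series, so $a,b_3,b_5$ depend only on $v$. Also $a=\lim_{y\to\infty}(y-u_0/u_0')$, which is the definition used in [1].

For $p>4$, integrating $u_0^2=u_0\,hu_1$ by parts gives

$$b_3=\lim_{y\to\infty}\Big(\frac{(y-a)^3}3-\int_0^yu_0^2\Big). \tag{2.5}$$

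A hard core therefore has $b_3=0$. A finite square barrier with the same $a>0$ has $u_0\geq(y-a)_+$ by convexity, and $u_0>0$, so it has $b_3<0$.

## 3. Chains

### Scales

Multiply all lengths by a small number $\varepsilon$, which will be close to $\tilde\rho$. This divides energies by $\varepsilon^2$ and replaces $v$ by $v_\varepsilon(\cdot)=\varepsilon^{-1}v(\cdot/\varepsilon)$, as a measure. Put

$$R=\varepsilon(R_0+|a|),\qquad r_*=\varepsilon^{\alpha/6},\qquad\sigma=\varepsilon^\delta .$$

Here $\delta>0$ is so small that $\varepsilon\le\sigma^2r_*$ and $r_*\le\sigma^2$. Fix an integer $J\ge10/\delta$.

Constants $C,c>0$ may depend on $v,\alpha,\delta$, but never on $N$ or $\varepsilon$. We write $x\lesssim y$ if $|x|\le C\sigma^{-C_0}y$ with an **absolute** exponent $C_0$. Thus $\lesssim$ absorbs powers of $\log\varepsilon$. We write $x\approx y$ if $x-y\lesssim\varepsilon^\alpha$. Because $C_0$ is absolute, we can and do choose $\delta$ with $\alpha-C_0\delta\ge\beta$. Throughout, $\varepsilon$ is small and $N$ is larger than a fixed constant.

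Choose bounded functions $\psi_4,\psi_6$ supported in $[1,2]$ with $\int z^j\psi_m=\delta_{jm}$ for $0\le j\le4J$. Define

$$V_s(z)=-6b_3\varepsilon^3s^{-5}\psi_4(z/s)+45b_5\varepsilon^5s^{-7}\psi_6(z/s).$$

Let $[z^j]g$ denote a Taylor coefficient at $0$. For polynomials $g$ of degree at most $4J$,

$$\int V_s\,g=\mathsf Dg:=-6b_3\varepsilon^3[z^4]g+45b_5\varepsilon^5[z^6]g. \tag{3.1}$$

### Definition of a chain

A chain of length $\ell$ has particles $x_1,\dots,x_N$, fixed ends $x_0=0$ and $x_{N+1}=\ell$, and gaps $z_j=x_{j+1}-x_j$ for $0\le j\le N$. Each gap has one of two types.

- **Type A:** $y_j=z_j+\varepsilon a$ and $v_j=(v_\varepsilon)_+(y_j)$.
- **Type B:** $y_j=z_j$ and $v_j=\infty\,\delta_0(y_j)$, which is a Dirichlet condition.

The configuration space is the simplex on which all $y_j\ge0$. Put

$$H_j=(y_j+R)^{-2},\qquad w_k=y_{k-1}+y_k\quad(1\le k\le N).$$

For $1\le j\le N-1$ let

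$$r_j=\min\{\sigma,\ z_{j-1}+z_j/2,\ z_{j+1}+z_j/2\},$$

omitting entries that contain $z_0$ or $z_N$. If such a gap has type B, put

$$U_j=V_{\sigma r_j}(z_j)\,1_{r_j\ge r_*}.$$

For all other gaps, $U_j=0$. On the support of $U_j$,

$$|U_j|\le C\varepsilon^3\sigma^{-5}r_j^{-5}\le C\sigma r_j^{-2}\le C\sigma H_j. \tag{3.2}$$

Let $\mathsf m_k=\frac12$ if $w_{k'}\le2R$ for some $k'$ with $|k'-k|\le1$, and $\mathsf m_k=1$ otherwise. For real $f\in H^1$ define

$$\mathcal E_k(f)=\int\mathsf m_k\Big(|\partial_kf|^2+\frac{v_{k-1}+v_k}2f^2\Big)+\frac{c_0}{R^2}\int_{w_k\le R}f^2,\qquad \mathcal E(f)=\sum_{k=1}^N\mathcal E_k(f)+\sum_j\int U_jf^2 .$$

The constant $c_0=c_0(v)>0$ is fixed in Section 7.

Finally, some particles may be declared **hard**. For each hard $k$ we require $f=0$ on $\{w_k\le2R\}$. If all particles are hard, the weights $\mathsf m_k$ and the $c_0$ term have no effect.

A chain $\mathcal M$ is a choice of gap types and of hard particles. Let $E_{\mathcal M}(\ell)$ be its ground state energy. When finite, it is attained, by compactness. Set

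$$G(\mathcal M)=\inf_\ell\big(E_{\mathcal M}(\ell)+\Phi(\ell)\big),\qquad\Phi(\ell)=\mu(\ell-N)_+,\qquad\mu\in\{10,20\}.$$

Use (2.1) in the variable $x_k$ when $w_k>R$, and the $c_0$ term otherwise. This gives

$$\mathcal E_k(f)\ge c\int(H_{k-1}+H_k)f^2. \tag{3.3}$$

In particular $\mathcal E\ge(1-C\sigma)\sum_k\mathcal E_k\geq 0$.

Define

$$e(\nu)=\frac{\pi^2}3\nu^2\Big(1+\frac{4\pi^2}5b_3(\varepsilon\nu)^3+\frac{3\pi^4}7b_5(\varepsilon\nu)^5\Big).$$

Sections 4–6 prove the following.

**Proposition 3.** *Every chain satisfies $|G(\mathcal M)-Ne(1)|\le C(N\varepsilon^\beta+1)$.*

## 4. Local estimates

**Lemma 4.** *Let $\Lambda$ be a set of at most 20 consecutive particles. Let $\mathcal M'$ agree with $\mathcal M$, except possibly in the hardness of particles in $\Lambda$ and the types of gaps adjacent to them. Fix $\kappa\in(0,1)$. For small $\varepsilon$, every $\ell$, and every $f$ in the form domain of $\mathcal M$,*

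$$\mathcal E(f)+\Phi(\ell)\|f\|^2\ge\big(G(\mathcal M')-C\big)\|f\|^2+(1-\kappa)\sum_{k\in\Lambda}\mathcal E_k(f).$$

*In particular $|G(\mathcal M)-G(\mathcal M')|\le C$.*

*Proof.* Let $\vartheta(y)$ be $0$ for $y\le2R$, be $\pi/2$ for $y\ge MR$, and be affine in $\log y$ in between. Put $\theta=\sin\vartheta$ and $\bar\theta=\cos\vartheta$. Then $\vartheta'(y_j)^2\le\kappa_MH_j$, where $\kappa_M\to0$ as $M\to\infty$.

Write $\Lambda=\{k_1,\dots,k_2\}$. We cut the chain at the first large gap on each side. For $0\le m<k_1$ and $k_2\le n\le N$, put

$$f_{mn}=f\,\theta(y_m)\theta(y_n)\prod_{m<j<k_1}\bar\theta(y_j)\prod_{k_2\le j<n}\bar\theta(y_j),$$

with $\theta(y_0)$ and $\theta(y_N)$ replaced by $1$. Then $\sum f_{mn}^2=f^2$.

Let $H_{mn}=\sum_{j=m}^nH_j$. Apply the IMS localization formula one gap at a time, moving outwards from $\Lambda$. The total error is at most $2\kappa_M\sum_{m,n}\int H_{mn}f_{mn}^2$. For $M$ large, (3.3) therefore gives

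$$\mathcal E(f)-(1-\kappa)\sum_{k\in\Lambda}\mathcal E_k(f)\ge\sum_{m,n}\Big[\sum_{k\notin(m,n]}\mathcal E_k(f_{mn})+\int\Big(\sum_jU_j+c\kappa H_{mn}\Big)f_{mn}^2\Big]. \tag{4.1}$$

Fix $x_{m+1},\dots,x_n$ and regard $f_{mn}$ as a function of the other particles. It vanishes near the two cuts, so it extends by zero across them. Translate everything to the right of particle $n$ by $5(n-m)$. In the space created, insert $n-m$ particles in Dirichlet ground states of unit intervals, at distance at least $1$ from each other and from all other points of the chain. This gives a trial function for $\mathcal M'$.

The inserted particles, their interactions and the change in $\Phi$ cost at most $C(n-m)$. The weights and $c_0$ terms of the other particles are unchanged, since the cut gaps exceed $2R$ both before and after.

The potentials $U_m,\dots,U_n$ become zero. If $U_{m-1}$ changes, then both values of $r_{m-1}$ are at least the old $z_m\ge(y_m+R)/3$. The same holds for $U_{n+1}$ with $z_n$. By (3.2), $\sum U_j$ changes by at most $C\sigma H_{mn}$.

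Hence each bracket in (4.1) is at least

$$\int\Big(G(\mathcal M')-\Phi(\ell)-C(n-m)+(c\kappa-C\sigma)H_{mn}\Big)f_{mn}^2 .$$

On the support of $f_{mn}$ we have $H_{mn}\ge(n-m-|\Lambda|)(M+1)^{-2}R^{-2}$. For small $\varepsilon$ this absorbs all of $C(n-m)$ except $C|\Lambda|$. Summing over $m,n$ proves the lemma. ∎

For a given chain, choose $\ell$ with $E_{\mathcal M}(\ell)+\Phi(\ell)\le G(\mathcal M)+\varepsilon^6$. Let $\Psi$ be a real normalized ground state at this length. We call $\Psi$ an *optimal state*. Put

$$q=\mathcal E-E_{\mathcal M}(\ell)\|\cdot\|^2,\qquad Q=q+C_1\|\cdot\|^2 .$$

By Lemma 4 we can choose $C_1$ so that, for each such $\Lambda$,

$$Q(f)\ge\|f\|^2+(1-\kappa)\sum_{k\in\Lambda}\mathcal E_k(f). \tag{4.2}$$

In particular $\|\partial_k\Psi\|\le C$. For Lipschitz $\chi$ we have

$$q(\chi\Psi)\le\|\Psi\nabla\chi\|^2,\qquad Q(\chi f)\le C\big(Q(f)+\|f\nabla\chi\|^2\big)\quad\text{if }|\chi|\le1. \tag{4.3}$$

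The first inequality follows from $q(\Psi,\chi^2\Psi)=0$. The second is the IMS formula for $\chi/2$ and $\sqrt{1-\chi^2/4}$.

**Lemma 5.** *Let $\Psi$ be optimal, $2\le k\le N-1$, $|k'-k|\le5$ and $R\le s\le10$. Then*

$$\|1_{w_k\le s}\Psi\|+s\|1_{w_k\le s}\partial_{k'}\Psi\|\lesssim s^4 .$$

*Moreover, making particle $k$ hard changes $G$ by $\lesssim\varepsilon^6$.*

*Proof.* In the variables $(x_{k-1},x_k,x_{k+1})$, the set $\{y_{k-1},y_k\ge0\}$ is a wedge of angle $\pi/3$. The distance $\varrho$ to its edge is comparable to $w_k$.

Let $\Theta=\prod_{j=k-2}^{k+1}\theta(y_j)$, with $\theta$ as above. For any $f$, the function $\Theta f$ extends by zero to the wedge and vanishes on its faces. The angular Poincaré inequality gives

$$9\|\Theta f/\varrho\|^2\le\sum_{|j-k|\le1}\|\partial_j(\Theta f)\|^2 .$$

On the support of $\Theta$, the three weights $\mathsf m_{k-1},\mathsf m_k,\mathsf m_{k+1}$ equal $1$. With $\bar\varrho=\varrho+M^2R$, we have

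$$|\nabla\Theta|^2+\frac{1-\Theta^2}{\bar\varrho^2}\le C(\kappa_M+M^{-2})\sum_{j=k-2}^{k+1}H_j .$$

Take $M$ large and $\kappa$ small. Then (3.3) and (4.2) imply

$$(9-\delta)\|f/\bar\varrho\|^2\le Q(f).$$

For $f=\bar\varrho^{-3+\delta/2}\Psi$, (4.3) gives

$$Q(f)\le(3-\delta/2)^2\|f/\bar\varrho\|^2+C\|f\|^2 .$$

Since $(3-\delta/2)^2<9-\delta$, we obtain $\int\bar\varrho^{-8+\delta}\Psi^2\le C\int\bar\varrho^{-6+\delta}\Psi^2$. By Young's inequality, $\int\bar\varrho^{-8+\delta}\Psi^2\le C$.

This proves the bound on $\Psi$, because $s^{-\delta}\le C/\sigma$. The gradient bound follows from (4.2) and (4.3) with a cutoff in $w_k/s$.

For the last assertion, making $k$ hard cannot decrease $G$. Conversely, multiply $\Psi$ by a cutoff that vanishes for $w_k\le2R$ and equals $1$ for $w_k\ge3R$. The result has norm at least $\frac12$, and $q\lesssim R^6$ by (4.3). ∎

## 5. Replacing one gap

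**Proposition 6.** *Suppose all particles are hard and $5\le i\le N-5$. Changing the type of gap $i$ changes $G$ by $\lesssim\varepsilon^\alpha$.*

Let $X$ be the old type and $Y$ the new one. Let $\Psi$ be optimal for the old chain $\mathcal M$. For $Z\in\{X,Y\}$, let $q^Z$ be the energy form with type $Z$ at gap $i$, at the same length $\ell$, minus $E_{\mathcal M}(\ell)\|\cdot\|^2$. Thus $q^X=q$.

Since $X$ may be either type, it suffices to find $\Psi_Y$ with $\|\Psi_Y\|\ge\frac12$ and $q^Y(\Psi_Y)\approx0$.

### Step 1. Coordinates and tails

Put $z=z_i$. Let $t$ consist of the midpoint $(x_i+x_{i+1})/2$ and all other particle positions. The kinetic energy is $2|\partial_zf|^2$ plus a part involving only $t$-derivatives. The quantity $r=r_i$ depends only on $t$.

In this section $\nabla$ is the gradient in $x_{i-1},\dots,x_{i+2}$. All cutoffs depend only on these variables.

Let $\|\cdot\|_s$ be the $L^2$ norm on the shell $\{s\le r\le2s\}$. For functions of $t$ alone it is taken with respect to $dt$. Sums over $s$ are dyadic. Call $f$ *tame* if

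$$\|f\|_s+s\|\nabla f\|_s\lesssim s^4\qquad(r_*/16\le s\le\sigma). \tag{5.1}$$

The state $\Psi$ is tame. Indeed, if $r\le2s<\sigma$ then $\min(w_i,w_{i+1})\le Cs$, and Lemma 5 applies. For $s\ge\sigma/2$, use $\|\nabla\Psi\|\le C$.

If $f$ vanishes for $y_j\le s$, where $s\ge R$, then Cauchy–Schwarz in $x_{j+1}$ gives

$$\int v_jf^2\le\|\partial_{j+1}f\|^2\int_s^\infty y\,dv_\varepsilon\le C(\varepsilon/s)^\alpha\|\partial_{j+1}f\|^2. \tag{5.2}$$

Define the tail potential

$$\mathcal T=1_{r\ge r_*/8}\Big[(v_{i-1}+v_{i+1})1_{z\le r/4}+v_i^{\mathrm A}\,1_{z\ge\sigma r/2}\Big].$$

Note that $z_{i\pm1}\ge r-z/2$. We apply (5.2) after inserting cutoffs in $r/s$, and in $z/r$ or $z/(\sigma r)$. For tame $f$ this gives

$$\int\mathcal Tf^2\lesssim\sum_s(\varepsilon/s)^\alpha s^6\lesssim\varepsilon^\alpha. \tag{5.3}$$

### Step 2. Separation of variables

Let $\mathcal C=\{r>r_*/8,\ z<r/4\}$. In this cone $z_{i\pm1}\ge7r/8$. Hence $U_{i\pm1}=0$, and the hardness conditions involving these two gaps are void. On functions supported in $\mathcal C$,

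$$q^Z(f)=q_0^Z(f)+\int\big(U_i^Z+W+v_{i-1}+v_{i+1}\big)f^2,\qquad W=\sum_\pm\big(U_{i\pm2}-U_{i\pm2}|_{z=0}\big).$$

Here $q_0^Z$ is the form of $2(h_Z+K)$. The operator $h_Z$ is the scaled two-body operator of type $Z$, acting in $z$. The operator $K$ acts only in $t$, collects all remaining terms, and is independent of $Z$.

If one of the differences in $W$ is nonzero, then both values of the corresponding $r_{i\pm2}$ are at least $7r/8$. Therefore

$$|U_i^Z|+|W|\le C\varepsilon^3\sigma^{-5}r^{-5}\le C\sigma r^{-2}. \tag{5.4}$$

For $f$ supported in $\mathcal C$, (3.3) and (4.2) give $\sigma^{-2}\|f\|^2\le\|f/r\|^2\le CQ(f)$. Together with (5.2) and (5.4), this shows that

$$\tfrac12Q(f)\le q_0^X(f)\le2Q(f). \tag{5.5}$$

By Lax–Milgram there is $\Psi_e$, supported in $\mathcal C$, such that for all such $f$,

$$q_0^X(\Psi_e,f)=-\int\big(U_i^X+W+v_{i-1}+v_{i+1}\big)\Psi f .$$

We have $\|r(U_i^X+W)\Psi\|_{L^2(\mathcal C)}^2\lesssim\sum_s\varepsilon^6s^{-8}s^8\lesssim\varepsilon^6$. For the tails, use Cauchy–Schwarz with (5.2) and (5.3). The result is

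$$Q(\Psi_e)\lesssim\varepsilon^\alpha=r_*^6 .$$

In particular $\Psi_e$ is tame. So $F=\Psi-\Psi_e$ is tame and solves $(h_X+K)F=0$ weakly in $\mathcal C$.

### Step 3. Expansion near the collision

Write $h=h_X$. For $r_*/2\le s\le\sigma$, consider the slabs

$$\Sigma=\{z<s/16,\ s/4<r<4s\}\subset\mathcal C,\qquad\Sigma'=\{z<s/32,\ s/2<r<3s\}.$$

We claim that every $h^nF$ is a weak solution in $\Sigma'$, and that

$$\|h^nF\|_{L^2(\Sigma')}+s\|\nabla h^nF\|_{L^2(\Sigma')}\le C_ns^{-2n}\|F\|_{L^2(\Sigma)}. \tag{5.6}$$

Impose Dirichlet conditions on the artificial boundary of $\Sigma$. Then $h$ and $K$ are commuting self-adjoint operators on a tensor product. By (5.5) and (4.2), $\mathcal A=h+K\ge ch\ge c's^{-2}$. It follows that $|K|\le C\mathcal A$.

A local weak solution $f$ satisfies the Caccioppoli identity $q_0^X(\theta f)=\|f\nabla\theta\|^2$ for cutoffs $\theta$.

Choose smooth cutoffs $\chi_1(z)$ and $\chi_2(r)$ at scale $s$, whose product is supported in $\Sigma$ and equals $1$ on a slab slightly larger than $\Sigma'$. Put

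$$F_1=-\mathcal A^{-1}\big[\chi_2(2\chi_1'\partial_zF+\chi_1''F)\big],\qquad F_2=\chi_1\chi_2F-F_1 .$$

By the Caccioppoli identity, both have norm at most $C\|F\|_{L^2(\Sigma)}$. The function $F_1$ is a solution where $\chi_1=1$, for all $t$ in the slab. The function $F_2$ is a solution where $\chi_2=1$, for all $z$ in the slab.

For bounded $\varphi$, the function $\varphi(K)F_1$ is again a solution where $\chi_1=1$. A cutoff $\theta(z)$ supported there commutes with $K$, so

$$\big\||K|^{1/2}\theta\,\varphi(K)F_1\big\|\le C\|\theta'\varphi(K)F_1\|.$$

Iterate this with nested cutoffs and truncated powers of $|K|$, and then remove the truncation. Each factor $|K|^{1/2}$ costs $C_n/s$. The same argument, with cutoffs in $r$, controls powers of $h$ on $F_2$.

Consequently $F^{(n)}=(-K)^nF_1+h^nF_2$ is a solution near $\Sigma'$. It satisfies $F^{(0)}=F$ and $hF^{(n)}=F^{(n+1)}$ there. One more use of the Caccioppoli identity bounds its gradient. This proves (5.6).

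Now let $u_n^X=\varepsilon^{2n+1}u_n(y_i/\varepsilon)$ and $\mathcal G$ be the scaled objects of Section 2 for type $X$. Type B corresponds to $v=\infty\delta_0$, for which $a=b_3=b_5=0$. By uniqueness for the two-body equation, there are functions $\phi_n(t)$ with

$$h^nF=u_0^X\phi_n+\mathcal Gh^{n+1}F .$$

They do not depend on the choice of slab. Iterating this identity gives

$$F=T_X+\mathcal G^Jh^JF,\qquad T_X=\sum_{n<J}u_n^X(z)\phi_n(t). \tag{5.7}$$

The operator $\mathcal G$ acts only in $z$, and $\|u_0^X\|_{L^2(z<s/32)}\ge cs^{3/2}$. So (2.2) and (5.6) show that $\phi_n$ is locally in the form domain of $K$, and that

$$K\phi_n=-\phi_{n+1},\qquad\|\phi_n\|_s+s\|\nabla\phi_n\|_s\lesssim s^{5/2-2n}. \tag{5.8}$$

For type $Y$, multiply the scaled series $\sum u_n\lambda^n$ by a scalar series so that its factor $\Gamma$ in (2.3) equals that of type $X$. Call the resulting coefficients $u_n^Y$. They still satisfy $h_Yu_n^Y=u_{n-1}^Y$ and the scaled form of (2.4).

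The polynomials $P_n^Z$ are now given by (2.3) with a common $\Gamma$, and with

$$\tau^{\mathrm A}=b_3\varepsilon^3\lambda+b_5\varepsilon^5\lambda^2,\qquad\tau^{\mathrm B}=0 .$$

Each $P_n^Z$ is homogeneous of degree $2n+1$ in $(z,\varepsilon)$, and $P_n^Y-P_n^X$ is divisible by $\varepsilon^3$. Extending $u_n^Z$ by zero, we obtain from (2.4)

$$|u_n^Y-u_n^X|+|P_n^Y-P_n^X|\le C_n\varepsilon^{\alpha/2}(|z|+\varepsilon)^{2n+1-\alpha/2}. \tag{5.9}$$

Put $T_Z=\sum_{n<J}u_n^Z\phi_n$ and $S_Z=\sum_{n<J}P_n^Z\phi_n$. On the thin cone $\{r\ge r_*/2,\ z\le4\sigma r\}$ these obey the bounds (5.1), where $S_Z$ is considered for $z\geq0$. By (5.8),

$$(h_Z+K)T_Z=-u_{J-1}^Z\phi_J,\qquad(-\partial_z^2+K)S_Z=-P_{J-1}^Z\phi_J. \tag{5.10}$$

On the thin cone, these right-hand sides have norm $\lesssim\sigma^{2J}\le\varepsilon^{20}$. So does $F-T_X$, by (2.2) and (5.6). We call such terms negligible.

### Step 4. The trial function

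Let $0\le\zeta_0\le1$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Put

$$\zeta=\zeta_0\Big(\frac z{\sigma r}\Big),\qquad\tilde\zeta=\zeta_0\Big(\frac z{4\sigma r}\Big),\qquad\eta=1-\zeta_0\Big(\frac r{r_*}\Big),\qquad\chi=\eta\zeta .$$

Define

$$\Psi_X=\eta\big(\Psi-\tilde\zeta(\Psi-T_X)\big),\qquad\Xi=(1-\zeta)\Psi_X,\qquad\Psi_Y=\chi T_Y+\Xi .$$

Then $\Psi_X=\chi T_X+\Xi$ as well. All three functions are tame, and $\Psi_Z$ lies in the domain of $q^Z$.

We have

$$\Psi-\Psi_X=(1-\eta)\Psi+\eta\tilde\zeta\Psi_e+\eta\tilde\zeta(F-T_X).$$

The first term has $Q\lesssim r_*^6$, by (4.3) and Lemma 5. The second has $Q\lesssim Q(\Psi_e)$, by (4.3). The third has $Q\lesssim\varepsilon^\alpha$, by (5.5) and the Caccioppoli identity with the negligible source (5.10).

Since $q(\Psi,\cdot)=0$, it follows that

$$q^X(\Psi_X)=q(\Psi-\Psi_X)\approx0 .$$

Also $\Psi_Y=\Psi_X$ for $z\ge\sigma^2$, and $\|1_{z\le\sigma^2}\Psi\|\le C\sigma^2$ by (3.3). Hence $\|\Psi_Y\|\ge\frac12$.

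It remains to show that $\Delta:=q^Y(\Psi_Y)-q^X(\Psi_X)\approx0$.

### Step 5. The energy difference

With $f_Z=\chi T_Z+2\Xi$, we have

$$q^Z(\Psi_Z)=q^Z(\Xi)+q^Z(\chi T_Z,f_Z).$$

On $\{\sigma r/2\le z\le2\sigma r\}$, the difference $T_Z-S_Z$ obeys (5.1) with an extra factor $(\varepsilon/s)^\alpha$, by (2.4). In the integrals below over this region, replacing $T_Z$ by $S_Z$ therefore costs $\lesssim\sum_ss^6(\varepsilon/s)^\alpha\approx0$.

*The term $q^Z(\Xi)$.* On the support of $U_i^{\mathrm B}$ we have $\Xi=T_X$. By (5.3),

$$q^Y(\Xi)-q^X(\Xi)\approx\int(U_i^Y-U_i^X)S_X^2 .$$

*The potentials in $q^Z(\chi T_Z,f_Z)$.* We have $\chi U_i^Z=0$ and $\chi T_Zf_Z=\Psi_Z^2-\Xi^2$. The tails contribute $\approx0$ by (5.3). By (5.8) and (5.9), the integral of $|\Psi_Y^2-\Psi_X^2|$ over a shell is $\lesssim s^8(\varepsilon/s)^{\alpha/2}$. By (5.4), $W\lesssim s^{-2}(\varepsilon/s)^{\alpha/2}$ there. Thus $W$ contributes $\approx0$ to $\Delta$.

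*The separable part.* Write $[f,g]=f\nabla g-g\nabla f$. Then

$$q_0^Z(\chi T_Z,f_Z)=q_0^Z(T_Z,\chi f_Z)+\int\nabla\chi\cdot[T_Z,f_Z].$$

The first term is negligible by (5.10). In the second, the region $r\le r_*$ contributes $\lesssim r_*^6$. For $r\ge r_*$ we have $\chi=\zeta$, and we may replace $T$ by $S$. Subtracting the expression for $X$ from that for $Y$ leaves

$$\int_{r\ge r_*}\Big(|\nabla\zeta|^2(S_Y-S_X)^2+\nabla(2\zeta-\zeta^2)\cdot[S_Y,S_X]\Big).$$

The first term is $\approx0$ by (5.9). Up to an error $\lesssim r_*^6$, the second equals

$$\int_{z>0}\nabla\big(\eta^2(2\zeta-\zeta^2)\big)\cdot[S_Y,S_X].$$

By Green's formula and (5.10), only the boundary term at $z=0$ is not negligible. Altogether,

$$\Delta\approx-2\int\eta^2\big(S_Y\partial_zS_X-S_X\partial_zS_Y\big)\Big|_{z=0}dt+\int(U_i^Y-U_i^X)S_X^2. \tag{5.11}$$

### Step 6. Cancellation

Since $S_X^2$ is a polynomial in $z$ of degree less than $4J$, (3.1) gives

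$$\int U_i^{\mathrm B}S_X^2=\int_{r\ge r_*}\mathsf D(S_X^2)\,dt\approx\int\eta^2\,\mathsf D(S_X^2)\,dt .$$

By homogeneity, (5.11) takes the form

$$\Delta\approx\sum_{m,n<J}\kappa_{mn}\,\varepsilon^{2m+2n+1}M_{mn},\qquad M_{mn}=\int\eta^2\phi_m\phi_n\,dt,$$

with coefficients $\kappa_{mn}$ independent of $\varepsilon$.

By (5.8), a shell contributes $\lesssim s^6(\varepsilon/s)^{2m+2n+1}$ to each term. The terms with $m+n\ge3$ are therefore $\lesssim\varepsilon^6$.

The equation $K\phi_n=-\phi_{n+1}$ gives

$$|M_{m+1,n}-M_{m,n+1}|=\tfrac12\Big|\int\nabla\eta^2\cdot[\phi_m,\phi_n]\,dt\Big|\lesssim r_*^{5-2(m+n+1)} .$$

So, up to an error $\lesssim r_*^6$ in $\Delta$, we may replace $M_{mn}$ by $M_{0,m+n}$.

It remains to check that $\sum_{m+n=d}\kappa_{mn}=0$ for $d\le2$. These sums are obtained by substituting $\lambda^n$ for $\phi_n$ and working modulo $\lambda^3$. By (2.3), $S_Z(0)$ becomes $-\Gamma\tau^Z$ and $\partial_zS_Z(0)$ becomes $\Gamma$. The boundary term in (5.11) thus becomes

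$$2\Gamma^2(\tau^Y-\tau^X).$$

Next, $k^{-2}\sin^2kz=z^2-\lambda z^4/3+2\lambda^2z^6/45-\cdots$. The other terms in the square of (2.3) are either odd in $z$ or contribute $O(\lambda^4)$ to $\mathsf D$. Hence $\mathsf D(S_X^2)$ becomes $2\Gamma^2\tau^{\mathrm A}$, and the last term in (5.11) becomes

$$2\Gamma^2(\tau^X-\tau^Y).$$

The two contributions cancel. This proves Proposition 6. ∎

**Corollary 7.** *Any two chains satisfy $|G(\mathcal M)-G(\mathcal M')|\le C(N\varepsilon^\beta+1)$.*

*Proof.* Make all particles hard, one at a time, using Lemma 5. Then change the gap types one at a time, using Proposition 6. Use Lemma 4 for the boundedly many changes near the ends. ∎

## 6. The weakly perturbed Fermi gas

Let all gaps have type B, let $N/2\le\ell\le3N$, and put $\mathcal U=\sum_jU_j$.

Extend a normalized state $f$ antisymmetrically, and then by zero to a circle of length $\ell'=\ell+1$. Use periodic conditions for odd $N$ and antiperiodic conditions for even $N$. The gap across the added interval is at least $1$. Therefore $\mathcal U$ agrees, on the support of $f$, with its translation invariant version on the circle. Let $\omega$ be the average of the state over translations.

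Put $\nu=N/\ell'$ and $k_F=\pi\nu$. The Fermi sea $\omega_0$ fills the momenta $|k|<k_F$ and has energy $E_F=N\pi^2\nu^2/3+O(1)$.

Let $\mathsf c_k$ annihilate a particle if $|k|>k_F$, and create one if $|k|<k_F$. Then

$$\xi:=\frac{\|\nabla f\|^2-E_F}{\ell'}=\frac1{\ell'}\sum_k|k^2-k_F^2|\,\omega(\mathsf c_k^*\mathsf c_k).$$

By translation invariance, $\omega(\mathsf c_k^*\mathsf c_{k'})=0$ for $k\ne k'$. Write $\|T\|_\omega^2=\omega(T^*T)$.

**Lemma 8.** *Let $n\in\{2,3\}$ and $m\ge5$, and let $I$ be an interval of length $s\le1$. Let $F$ be a function of the configuration in $I$, with $|F|\le1$, that vanishes when $I$ contains fewer than $n$ particles. If $\gamma>0$ and $\gamma^2\ge\xi$, then*

$$|\omega(F)-\omega_0(F)|\le C_m\Big(s^{(n^2+3)/2}\gamma\log(2+\gamma^{-1})+s^3\gamma^2+s^m\Big).$$

*Proof.* **Local modes.** Let $\mathsf a_j$, $j\ge0$, annihilate the normalized Legendre polynomial of degree $j$ on $I$. Split $\mathsf a_j=\mathsf a_j^<+\mathsf a_j^>$ at momentum $2k_F$.

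By Taylor's theorem, the squared $L^2(I)$ distance from $e^{ikx}$ to polynomials of degree less than $j$ is at most $s(|k|s)^{2j}$. Consequently

$$\|\mathsf a_j^<\|\le C_js^{j+1/2},\qquad\|\mathsf a_0^>\|_\omega^2\le Cs\gamma^2,\qquad\sum_{j\ge1}\|\mathsf a_j^>\|_\omega^2\le Cs^3\gamma^2 .$$

Let $\Pi$ be the projection onto states with no particle in the modes $j\ge m$. The same bound gives

$$\omega(1-\Pi)\le\sum_{j\ge m}\|\mathsf a_j\|_\omega^2\le C(s^{2m+1}+s^3\gamma^2). \tag{6.1}$$

For $S\subset\{0,\dots,m-1\}$ with $|S|\ge n$, put $\mathsf a_S=\prod_{j\in S}\mathsf a_j$, and define $\mathsf a_S^<$ likewise. Then

$$\|\mathsf a_S^<\|\le Cs^{n^2/2},\qquad\|\mathsf a_S-\mathsf a_S^<\|_\omega\le Cs^{3/2}\gamma. \tag{6.2}$$

For the second bound, replace the factors one at a time, with $j=0$ last, and anticommute $\mathsf a_j^>$ to the right. In the term containing $\mathsf a_0^>$, some other factor has norm at most $Cs^{3/2}$.

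**Reduction to a polynomial.** Let $1_{\ge n}$ indicate that $I$ contains at least $n$ particles. It commutes with $\Pi$, and

$$1_{\ge n}\le1-\Pi+\sum_{|S|=n}\mathsf a_S^*\mathsf a_S .$$

Thus $\omega(1_{\ge n})\le C(s^{n^2}+s^3\gamma^2)$. By Cauchy–Schwarz,

$$|\omega(F)-\omega(\Pi F\Pi)|\le2\,\omega(1_{\ge n})^{1/2}\,\omega(1-\Pi)^{1/2}.$$

We have $\Pi F\Pi=\tilde F\Pi$, where $\tilde F$ acts on the first $m$ modes. The operator $\tilde F$ conserves particle number, has norm at most $1$, and vanishes on sectors with fewer than $n$ particles. Hence

$$\tilde F=\sum_{|S|=|S'|\ge n}F_{SS'}\,\mathsf a_S^*\mathsf a_{S'},\qquad|F_{SS'}|\le C_m .$$

Also $|\omega(\tilde F(1-\Pi))|\le\omega(1-\Pi)$, since the two factors commute.

Let $\tilde F^<$ be $\tilde F$ with each $\mathsf a_j$ replaced by $\mathsf a_j^<$. By (6.1) and (6.2),

$$|\omega(F)-\omega(\tilde F^<)|\le C\big(s^{(n^2+3)/2}\gamma+s^3\gamma^2+s^m\big).$$

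The same estimate holds for $\omega_0$.

**Comparison of the polynomials.** Let $\mathsf c$ and $\mathsf c'$ denote operators of the form $\ell'^{-1/2}\sum_{|k|\le2k_F}g_k\mathsf c_k$ with $|g_k|\le C$.

The point $k_F$ lies midway between allowed momenta. So for each $x>0$, at most $C\ell'x$ momenta satisfy $|k^2-k_F^2|\le x$.

Split $\mathsf c=\sum_l\mathsf c_{(l)}$ according to whether $|k^2-k_F^2|$ lies in $[0,\gamma]$, for $l=0$, or in $(2^{l-1}\gamma,2^l\gamma]$, for $l\geq1$. There are $O(\log(2+\gamma^{-1}))$ pieces, and

$$\|\mathsf c_{(\le l)}\|^2\le C2^l\gamma,\qquad\|\mathsf c_{(l)}\|_\omega^2\le C2^{-l}\gamma .$$

Since $\mathsf c\mathsf c'=\sum_l\big(\mathsf c_{(\le l)}\mathsf c'_{(l)}-\mathsf c'_{(<l)}\mathsf c_{(l)}\big)$, it follows that

$$\|\mathsf c\|_\omega^2\le C\gamma,\qquad\|\mathsf c\mathsf c'\|_\omega\le C\gamma\log(2+\gamma^{-1}). \tag{6.3}$$

Each $\mathsf a_j^<$ has the form $s^{j+1/2}(\mathsf c+\mathsf c'^*)$. After normal ordering, $\tilde F^<-\omega_0(\tilde F^<)$ is a finite sum of monomials of even degree at least two, with coefficients $O(s^{n^2})$. Each monomial has the form $\mathsf c^*T\mathsf c'$, or $T\mathsf c\mathsf c'$, or the adjoint of the latter, with $\|T\|\le C$. By (6.3),

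$$|\omega(\tilde F^<)-\omega_0(\tilde F^<)|\le Cs^{n^2}\gamma\log(2+\gamma^{-1}).$$

Since $n^2\ge(n^2+3)/2$, the lemma follows. ∎

**Lemma 9.** *For $f$ as above,*

$$\Big|E_F+\int\mathcal Uf^2-Ne(\nu)\Big|\le\tfrac12\big(\|\nabla f\|^2-E_F\big)+C(N\varepsilon^\beta+1).$$

*Proof.* Let $s=2^{-l}\sigma\ge r_*/2$ with $l\geq0$, and let $I$ have length $5s$. Let $F_s$ be the sum of those $U_j$ for which $s\le r_j<2s$ and the midpoint of gap $j$ lies in the middle fifth of $I$.

There are at most two such terms, so $|F_s|\le C\varepsilon^3\sigma^{-5}s^{-5}$. The function $F_s$ depends only on the configuration in $I$. It vanishes unless $I$ contains at least two particles, and at least three if $s<\sigma$. Moreover,

$$\omega(\mathcal U)=\sum_s\frac{\ell'}s\,\omega(F_s).$$

Apply Lemma 8 with $m=J+6$ and $\gamma^2=\xi+\varepsilon^6$. This gives

$$\frac{|\omega(\mathcal U)-\omega_0(\mathcal U)|}{\ell'}\le C\varepsilon^3\sigma^{-5}\sum_s\big(\sigma^{-3}\gamma|\log\varepsilon|+s^{-3}\gamma^2+s^J\big)\le\frac\xi2+C\varepsilon^\beta .$$

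In the last step we used $\varepsilon^3\sigma^{-5}r_*^{-3}\le\sigma$ and Young's inequality.

It remains to compute $\omega_0(\mathcal U)$. The correlation functions $\rho^{(n)}$ of $\omega_0$ are determinants of the kernel $\sin(\pi\nu x)/(\ell'\sin(\pi x/\ell'))$. Set

$$g(z,r)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{[-r,r]^n}\rho^{(n+2)}\big(-\tfrac z2,\tfrac z2,x\big)\,dx .$$

For $0<z<2r$, this is the density of pairs at distance $z$ with no other particle within $r$ of their midpoint. Thus

$$\frac{\omega_0(\mathcal U)}{\ell'}=\int V_{\sigma^2}(z)g(z,\sigma)\,dz-\int_{r_*}^\sigma\!\int V_{\sigma r}(z)\,\partial_rg(z,r)\,dz\,dr .$$

By Hadamard's inequality, $g$ is entire in $(z,r)$ and locally bounded, uniformly in $N$. Expand to degree $4J$ in $z$ and use (3.1). The right-hand side becomes $\mathsf Dg(\cdot,r_*)+O(\sigma^J)$.

Each $\rho^{(n)}$ is divisible by the squared Vandermonde determinant. Hence $g(z,r)-g(z,0)$ vanishes to total order $7$ at the origin, and

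$$|\mathsf Dg(\cdot,r_*)-\mathsf Dg(\cdot,0)|\le C(\varepsilon^3r_*^3+\varepsilon^5r_*)\le C\varepsilon^\alpha .$$

Finally, up to $O(N^{-2})$,

$$[z^4]g(\cdot,0)=-\frac{2\pi^4\nu^6}{45},\qquad[z^6]g(\cdot,0)=\frac{\pi^6\nu^8}{315}.$$

Therefore $E_F+\ell'\,\mathsf Dg(\cdot,0)=Ne(\nu)+O(1)$. ∎

**Proof of Proposition 3.** By Corollary 7, it suffices to prove the lower bound for one chain and the upper bound for another.

For the lower bound, take all gaps of type B and all particles hard. If $N/2\le\ell\le3N$, Lemma 9 gives

$$E_{\mathcal M}(\ell)\ge Ne(N/\ell)-C(N\varepsilon^\beta+1).$$

Since $\mu>2\pi^2/3$, the function $e(1/l)+\mu(l-1)_+$ on $[\frac12,3]$ is minimal at $l=1$ for small $\varepsilon$. If $\ell>3N$, then $\Phi(\ell)\ge20N$. If $\ell<N/2$, then $E_{\mathcal M}(\ell)\ge(1-C\sigma)4\pi^2N/3$. Both exceed $Ne(1)$.

For the upper bound, take all gaps of type B, no hard particles, and $\ell=N$. Use the Dirichlet free Fermi ground state, whose kinetic energy is $E_F+O(1)$. Its kernel has uniformly bounded derivatives. Hence its three-point density is at most $C\prod_{i<j\le3}(x_i-x_j)^2$, and its one-point density vanishes quadratically at the ends. The $c_0$ terms thus contribute at most $C(NR^6+1)$. Since $\mathsf m_k\le1$, Lemma 9 completes the proof. ∎

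## 7. Proof of Theorem 1

For bounded $N$, the theorem only asserts $0\le E(N,L)\le C\rho^2$. This follows by placing the particles in well separated intervals. So assume that $N$ is large.

### Lower bound

We use Neumann conditions, write the particle number as $N+2$, and scale with $\varepsilon=\tilde\rho$. The box then has length $(N+2)(1+\varepsilon a)$.

Call a particle *$s$-crowded* if it belongs to a triple of diameter at most $s$. Fix all particles except one, whose position is $x$. Consider the intervals $[x'-R,x'+R]$, intersected with the box, where $x'$ is a fixed particle that has another fixed particle within distance $R$.

Their union contains every $R$-crowded position $x$, and consists of $2R$-crowded positions. Choose a subfamily with the same union and overlap at most two. Each interval contains a full half of length $R$, so (2.1) gives

$$\int_If^2\le CR^2\int_I\big(|f'|^2+v_\varepsilon(x-x')f^2\big).$$

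Summing over the subfamily, we find $c_0=c_0(v)>0$ such that

$$\frac12\int_{x\ 2R\text{-crowded}}\Big(|f'|^2+\frac12\sum_{x'}v_\varepsilon(x-x')f^2\Big)\ge\frac{c_0}{R^2}\int_{x\ R\text{-crowded}}f^2 .$$

This fixes the constant $c_0$ of Section 3.

Assign to each particle its kinetic energy and half of each of its interactions. Where it is $2R$-crowded, spend half of this energy in the last inequality. Restrict to the ordered sector. Discard the remaining interactions between non-neighbours, and the energy assigned to the two outermost particles.

Fix the positions of those two particles, and subtract $\varepsilon a$ from every gap. What remains bounds from above the energy of the $N$-particle chain with all gaps of type A and no hard particles. Its length is at most $N+3$, so $\Phi(\ell)\le C$.

By Proposition 3, the scaled energy is at least $Ne(1)-C(N\varepsilon^\beta+1)$. Multiplying by $\varepsilon^2$ gives the lower bound.

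### Upper bound

Take the chain with both end gaps of type B, all other gaps of type A, and all particles hard. Let $\Psi$ be optimal for $\mu=20$. Comparing Proposition 3 for $\mu=20$ and for $\mu=10$ gives

$$E_{\mathcal M}(\ell)\le Ne(1)+C(N\varepsilon^\beta+1),\qquad\ell\le N+C(N\varepsilon^\beta+1). \tag{7.1}$$

Use the positions $\hat x_k=x_k+(k-1)\varepsilon a$ and extend $\Psi$ symmetrically. This is a bosonic Dirichlet state in a box of length $\ell+(N-1)\varepsilon a$. Its energy is $E_{\mathcal M}(\ell)+\int\mathsf n\,dv_\varepsilon$, where $\mathsf n(y)$ is the density of non-neighbouring pairs at distance $y$.

Hardness gives $\mathsf n(y)=0$ for $y<2R$. We claim that

$$\mathsf n(y)\lesssim Ns^7,\qquad s=\min(y,1). \tag{7.2}$$

Apply the inequality $f(y)^2\le\int_y^{y+s}(s^{-1}f^2+2|ff'|)$ to the symmetric wave function, in the position of the right-hand particle of the pair. Moving that particle to the right keeps the pair non-neighbouring. With

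$$n_k=\#\{j\le k-2:\ y\le\hat x_k-\hat x_j\le y+s\},$$

we obtain

$$\mathsf n(y)\le\sum_k\int\Big(\frac2s\,n_k^2\Psi^2+s\,1_{n_k>0}|\partial_k\Psi|^2\Big).$$

If $y\le1$, then $n_k>0$ implies $w_{k-1}\le2s$. The second term is then $\lesssim Ns^7$ by Lemma 5. If $y>1$, it is at most $CN$.

For the first term, let $n_I$ be the number of particles in $I$, where $I$ ranges over the intervals $[2js,(2j+4)s]$, $j\in\mathbb Z$. Then

$$\sum_kn_k^2\le C\sum_{I:\,n_I\ge3}n_I^3+CN1_{y>1}.$$

This is immediate for $y\le1$, and follows from Hölder's inequality for $y>1$.

An interval with $n_I\ge3$ contains $n_I-2$ consecutive triples, whose diameters sum to at most $8s$. By Jensen's inequality,

$$\sum_{I:\,n_I\ge3}n_I^3\le C\sum_{k=2}^{N-1}(s/w_k)^2\,1_{w_k\le4s}.$$

The expectation of the right-hand side is $\lesssim Ns^8$, by Lemma 5 and a dyadic decomposition of $2R\le w_k\le4s$. This proves (7.2).

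Since $\min(y,1)^7\le y^{\alpha+1}$, it follows that

$$\int\mathsf n\,dv_\varepsilon\lesssim N\int_{2R}^\infty y^{\alpha+1}dv_\varepsilon\le CN\varepsilon^\alpha .$$

Finally, choose $\varepsilon=\tilde\rho\big(1+C'(\tilde\rho^{\,\beta}+N^{-1})\big)$ with $C'$ a large constant. For large $N$ and small $\rho$ we have $\varepsilon\le2\tilde\rho$, and

$$\varepsilon L-N\varepsilon a=N+C'(N\tilde\rho^{\,\beta}+1).$$

By (7.1), the trial state fits in the scaled box $[0,\varepsilon L]$. Hence

$$E(N,L)\le\varepsilon^2\big(Ne(1)+C(N\varepsilon^\beta+1)\big).$$

Since $\varepsilon/\tilde\rho=1+O(\rho^\beta+N^{-1})$, this is the upper bound in Theorem 1. ∎

## References

[1] J. Agerskov, R. Reuvers, J. P. Solovej, *Ground state energy of dilute Bose gases in 1D*, Commun. Math. Phys. 406, 27 (2025); arXiv:2203.17183.

[2] J. Agerskov, R. Reuvers, J. P. Solovej, *Ground state energy of dilute Fermi gases in 1D*, arXiv:2509.00536.

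[3] A. B. Lauritsen, R. Seiringer, *Ground state energy of the dilute spin-polarized Fermi gas: Upper bound via cluster expansion*, arXiv:2301.04894.

[4] G. E. Astrakharchik, J. Boronat, I. L. Kurbakov, Yu. E. Lozovik, F. Mazzanti, *Low-dimensional weakly interacting Bose gases: Nonuniversal equations of state*, Phys. Rev. A 81, 013612 (2010).

[5] M. Girardeau, *Relationship between systems of impenetrable bosons and fermions in one dimension*, J. Math. Phys. 1, 516 (1960).

[6] E. H. Lieb, W. Liniger, *Exact analysis of an interacting Bose gas. I*, Phys. Rev. 130, 1605 (1963).

[7] Z. Ristivojevic, *Excitation spectrum of the Lieb–Liniger model*, Phys. Rev. Lett. 113, 015301 (2014).

[8] B. Sutherland, *Beautiful Models*, World Scientific, 2004.

[9] Z. Wang, S. Tan, *The three-body scattering hypervolume of identical fermions in one dimension*, arXiv:2302.13685.

[10] F. J. Dyson, *Ground-state energy of a hard-sphere gas*, Phys. Rev. 106, 20 (1957).

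[11] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
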